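\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs,enumitem,natbib,hyperref}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{assumption}[example]{Assumption}

\newcommand{\xhdr}[1]{\par\vspace{2mm}\noindent{\bf #1}\ }
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Ufb}{U_{\mathrm{fb}}}
\newcommand{\Usb}{U_{\mathrm{sb}}}
\newcommand{\PoDM}{\mathrm{PoDM}}
\newcommand{\PoA}{\mathrm{PoA}}

\title{Contracting with a Mechanism Designer via One Profit Function}
\author{Claude}
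\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the crowdsourcing model of Bai, Feng, Liu, Ma and Xiao, in which a principal signs a contract with an intermediary who then hires an agent through a mechanism. We give short, self-contained proofs of their main results by studying the intermediary's profit as a function of the principal's margin.

First, we derive their characterization of optimal contracts from one envelope computation and two monotonicity inequalities. Second, for regular distributions, we replace their asymptotic bounds on the price of double marginalization (PoDM) and the price of anarchy (PoA) by exact values. Finally, for monotone hazard rate distributions, we show that the profit function is log-concave. One tangent line then gives $\PoDM\le\e$ and $\PoA\le\e^2$. Both bounds are tight for every number of agents, and the first closes the gap $[\e,3.033]$ in their work.
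\end{abstract}

\section{Introduction}

An employer who posts a job on a crowdsourcing platform often does not choose the worker herself. She agrees on terms with the platform, and the platform decides, for its own profit, whom to hire and at what wage. Each of the two takes a margin, so some jobs worth doing are left undone. This is the double marginalization of \citet{Spe50}.

\citet{BFLMX25}, henceforth BFLMX, model this market as a game among a principal, an intermediary and $n$ agents with private costs. Their main theorem characterizes the principal's optimal contract. It shows that a linear contract is optimal when the agents share a reward profile, and that the problem reduces to \emph{virtual value pricing} when they also share a cost distribution. From this they bound the principal's loss relative to running the mechanism herself (PoDM) and relative to knowing all costs (PoA).

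Their proof builds a separate auction for each contract and tracks how its reserve prices move. Their bounds also draw on several results about anonymous pricing and order statistics, one of them numerical. We ask:
\begin{quote}
\emph{Can the optimal contract be read directly off the intermediary's profit? Does the same function explain how much the principal loses?}
\end{quote}

\subsection{Our Contributions and Techniques}

We answer both questions affirmatively. We prove Theorem~3.1 of BFLMX and their Theorems~4.1--4.3, under the same numbers. The proofs use only calculus and elementary probability.

\xhdr{Optimal contract characterization.}
Hiring agent $i$ creates a surplus $w_i$. The principal keeps a margin $p_i$, which is fixed by the contract. The agent keeps, in expectation, the rent $w_i-\phi_i(w_i)$, where the virtual value function $\phi_i$ does not depend on the contract. The intermediary is left with $\phi_i(w_i)-p_i$. When all margins equal $p$, she therefore behaves as a single buyer of value $V=\max_i\phi_i(w_i)$ facing the price $p$.

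This accounting removes the conversion between mechanisms and auctions in BFLMX, together with their lemma that the conversion preserves regularity. To reach virtual value pricing, they prove that the reserve is continuous in the contract and then determine its range. We only round a margin $p$ up to the next value taken by $\phi$, which raises the margin and loses no hire. This step also covers virtual values with jumps or flat pieces.

\begin{example}
The running example of BFLMX has expected reward $2$ and two agents with costs uniform on $[0,1]$. Each $\phi(w_i)$ is uniform on $[0,2]$, so the margin $p$ earns $p(1-p^2/4)$. The maximum is $4\sqrt3/9$, at $p=2/\sqrt3$.
\end{example}

\xhdr{Impact of the intermediary.}
The saving is largest here. Let $\Pi(p)=\E(V-p)^+$ be the intermediary's profit. The principal earns $p$ times the absolute slope of $\Pi$ at $p$. Without the intermediary she would earn $\Pi(0)$. The first-best benchmark is also controlled by $\Pi$, because the intermediary can always post a wage.

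For regular distributions, two integrals replace a dyadic decomposition and its case analysis. For monotone hazard rate (MHR) distributions, one tangent to $\ln\Pi$ replaces the comparison with anonymous pricing and a numerical table for $n\le44$. Table~\ref{tab} lists the resulting bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{Regular}&\multicolumn{2}{c}{MHR}\\
&BFLMX&Theorem~\ref{thm:reg}&BFLMX&Theorem~\ref{thm:mhr}\\
\midrule
PoDM&$\Theta(\log\kappa)$&$1+L$&$[\e,3.033]$&$\e$\\
PoA&$\Theta(\log^2\kappa)$&$1+L+L^2/2$&$\e^2$&$\e^2$\\
\bottomrule
\end{tabular}
\caption{Worst-case ratios. The largest possible surplus is at most $\kappa$ times the smallest, and $L\ge0$ solves $\e^L=\kappa(1+L)$.}
\label{tab}
\end{table}

\subsection{Related Work}

Our arguments draw on three areas.

\xhdr{Auctions with intermediaries.}
\citet{FMMP10} study intermediaries who resell an item to their own buyers. \citet{ABGP22} use the fact that an intermediary facing the price $p$ serves a buyer when her virtual value is at least $p$. Apart from BFLMX, the closest work is that of \citet{LRTWZ26}. They show that a monopolist intermediary answers a posted price with a shifted Myerson auction, and that the seller in effect faces one buyer of value $\max_i\phi_i$. The single-buyer view is thus not ours. Their revenue guarantees pass through anonymous pricing and give the ratio $\e^2/(\e-1)\approx4.30$ for i.i.d.\ MHR bidders.

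\xhdr{Bayesian auction design.}
Proposition~\ref{prop} is the envelope argument of \citet{Mye81}, carried out directly in the three-party model. The reading of virtual values as marginal revenues is due to \citet{BR89}. The bounds of BFLMX rely on \citet{AGM09}, \citet{Yan11}, \citet{DRY15}, \citet{JLQ19}, \citet{GPZ21} and \citet{FJ24}. We invoke none of these results, although our proof of Theorem~\ref{thm:large} rederives estimates of \citet{AGM09} and \citet{GPZ21}. Our two main comparisons are standard ones, applied to new objects. We compare $V$ with an equal-revenue distribution. We compare $\Pi$ with an exponential, as is usually done for the tail of an MHR distribution \citep[cf.][]{DRY15}.

\xhdr{Mean residual life.}
Log-concavity of $\Pi$ says that $V$ has decreasing mean residual life. \citet{AE86} showed that this property passes to the maximum of i.i.d.\ lifetimes. The second half of Lemma~\ref{lem} is their theorem, for which we include a proof. The margin at which we take the tangent is a fixed point of the mean residual life. Such fixed points appear as wholesale prices in \citet{LMK17}.

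\section{Preliminaries}

This section recalls the model of BFLMX and fixes notation.

\subsection{The Three-Party Model}

A task has $m$ outcomes with rewards $\lambda_j\ge0$. If hired, agent $i\in[n]$ produces outcome $j$ with a known probability $\rho_{ij}$ and bears a private cost $c_i\ge0$. Costs are independent and have known distributions. The agent's \emph{reward profile} is $\bg_i=(\lambda_j\rho_{ij})_{j\in[m]}$, and her expected reward is $r_i=\langle\one,\bg_i\rangle$. Her \emph{contribution} is $w_i=r_i-c_i$, with distribution $F_i$.

The principal moves first. She announces a contract $\bt\in\R_+^m$, which pays the intermediary $t_j\lambda_j$ on outcome $j$. The \emph{linear} contract $\alpha\in[0,1]$ is $\bt=\alpha\one$. The intermediary then hires at most one agent through a dominant strategy incentive compatible (DSIC), ex-post individually rational (IR) mechanism, chosen to maximize her expected profit. All parties are risk-neutral and have quasi-linear utilities. The \emph{contracted contribution} of agent $i$ is $w_{\bt,i}=\langle\bt,\bg_i\rangle-c_i$.

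\subsection{Assumptions and Notations}

Write $S_i(z)=\Pr[w_i\ge z]$ and $y^+=\max\{y,0\}$. We keep the standing assumption of BFLMX.

\begin{assumption}\label{asp}
The support of $F_i$ is an interval $I_i$ with right endpoint $b_i>0$. There may be an atom at $b_i$, and below $b_i$ there is a right-continuous density $f_i$. The distribution is \emph{regular}: the virtual value
\[
\phi_i(z)=z-S_i(z)/f_i(z)\quad(z<b_i),\qquad \phi_i(b_i)=b_i,
\]
is nondecreasing on $I_i$.
\end{assumption}

The distribution is \emph{MHR} if its hazard rate $h_i=f_i/S_i$ is nondecreasing on $(-\infty,b_i)$, that is, if $S_i$ is log-concave. Let $\phi_{\bt,i}$ be the virtual value function of $w_{\bt,i}$. Its \emph{monopoly reserve} $\theta_{\bt,i}$ maximizes $\theta\Pr[w_{\bt,i}\ge\theta]$ over the support of $w_{\bt,i}$. If that support is entirely negative, we set $\theta_{\bt,i}=\infty$.

\xhdr{Ties.}
The intermediary hires when she is indifferent, and she resolves ties among agents by a fixed order. An event saying that $i$ attains a maximum includes that $i$ wins the tie. Likewise, $1-F^n(z)$ includes any atom at $z$, and $\theta_{\bt,i}$ is the least maximizer.\footnote{A footnote in BFLMX selects the largest maximizer. Their mechanism hires at virtual value zero, however, so the reserve it uses is the least one. The choice matters only where $\phi_i$ is flat.}

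\xhdr{Demand and profit.}
Put $b=\max_ib_i$, $W=\max_iw_i$ and $V=\max_i\phi_i(w_i)$, so that $V\le W\le b$. For $p\in\R$ define
\[
D(p)=\Pr[V\ge p],\qquad \Pi(p)=\E(V-p)^+=\int_p^\infty D(s)\dd s .
\]
The function $D$ is nonincreasing and left-continuous, and $-D$ is the left derivative of $\Pi$. Let $z_i(p)=\min\{z\in I_i:\phi_i(z)\ge p\}$, with $z_i(p)=\infty$ for $p>b_i$. The minimum exists because $\phi_i$ is right-continuous and $\phi_i(z)\le z$. By regularity,
\begin{equation}\label{eq:cut}
\phi_i(w_i)\ge p\iff w_i\ge z_i(p).
\end{equation}
We drop the index $i$ when the agents are identical.

\section{The Principal's Optimal Contract}

We now state the main theorem of BFLMX.

\begin{theorem}[Optimal contract characterization]\label{thm:main}
Under Assumption~\ref{asp}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The principal's optimal contracts and payoff are the solutions and value of
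\[
\max_{\bt\in\R_+^m}\ \sum_i\langle\one-\bt,\bg_i\rangle\,
\Pr\Big[\phi_{\bt,i}(w_{\bt,i})\ge\max_j\phi_{\bt,j}(w_{\bt,j})^+\Big].
\]
\item Suppose $\bg_i\equiv\bg$, and let $r=\langle\one,\bg\rangle$ and $z_{\alpha,i}=(1-\alpha)r+\theta_{\alpha,i}$. Then some linear contract is optimal. The optimal linear contracts and payoff are the solutions and value of
\[
\max_{\alpha\in[0,1]}\ \sum_i(1-\alpha)r\,
\Pr\Big[w_i\ge z_{\alpha,i}\ \wedge\ \phi_i(w_i)=\max_j\phi_j(w_j)\Big].
\]
The coefficient $(1-\alpha)r$ equals $\phi_i(z_{\alpha,i})$ whenever $\phi_{\alpha,i}$ has a zero.
\item Suppose also that $F_i\equiv F$. Then the optimal payoff is
\[
\max_{z\in I}\ \phi(z)\big(1-F^n(z)\big).
\]
The relation $z^\star=(1-\alpha^\star)r+\theta_{\alpha^\star}$ is a bijection between the optimal linear contracts $\alpha^\star$ and the maximizers $z^\star$. Its inverse is $\alpha^\star=1-\phi(z^\star)/r$.
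\end{enumerate}
\end{theorem}

In (ii), BFLMX write the coefficient as $\phi_i(z_{\alpha,i})$ throughout, since they treat the reserve as a zero of $\phi_{\alpha,i}$. Under that premise the two programs are identical. Appendix~\ref{app:zero} shows what happens without it.

\xhdr{Proof overview of Theorem~\ref{thm:main}.}
Call $p_i=\langle\one-\bt,\bg_i\rangle$ the principal's \emph{margin} on agent $i$. Part (i) restates the proposition below. With a common margin $p$, the principal earns $pD(p)$, which gives (ii). For (iii), we check that neither of the maps $p\mapsto z(p)$ and $z\mapsto\phi(z)$ lowers the objective. The formal proof is in Appendix~\ref{app:main}.

\begin{proposition}[Optimal mechanism characterization]\label{prop}
Let $p_1,\dots,p_n\in\R$, and suppose the intermediary receives $r_i-p_i$ for hiring agent $i$. Her optimal profit is $\E\max_i(\phi_i(w_i)-p_i)^+$. She attains it by hiring an agent with the largest $\phi_i(w_i)-p_i$ whenever that number is nonnegative. Up to ties and null sets, no other allocation is optimal.
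\end{proposition}

Comparing this optimum with posted wages gives two facts that we use repeatedly.

\begin{corollary}\label{cor}
\textup{(a)} For $p\le b_i$, the least maximizer of $(z-p)S_i(z)$ on $I_i$ is $z_i(p)$, and the maximum is $\E(\phi_i(w_i)-p)^+$.
\textup{(b)} For all $p,z\in\R$,
\begin{equation}\label{eq:post}
(z-p)\Pr[W\ge z]\le\Pi(p).
\end{equation}
In particular, $\Pi$ and $D$ are positive on $(-\infty,b)$.
\end{corollary}

Both statements are proved in Appendix~\ref{app:prop}.

\section{Impact of the Intermediary}

In this section $r_i\equiv r$. The best linear contract then earns $U^*=\max_{p\ge0}pD(p)>0$. The two benchmarks and the two ratios are
\[
\Usb=\E V^+=\Pi(0),\qquad \Ufb=\E W^+,\qquad
\PoDM=\frac{\Usb}{U^*}\le\PoA=\frac{\Ufb}{U^*}.
\]
When the reward profiles coincide, as in all our examples, $U^*$ is the optimum over all contracts. Otherwise that optimum is at least $U^*$, so our upper bounds still apply to it.

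\subsection{Regular Distributions}

The first bound does not need identical cost distributions.

\begin{theorem}\label{thm:reg}
Suppose every $I_i$ lies in $[b/\kappa,b]$, and let $L\ge0$ solve $\e^L=\kappa(1+L)$. Then
\[
\PoDM\le1+L,\qquad \PoA\le1+L+L^2/2 .
\]
For each $\kappa\ge1$, an instance with one agent attains both bounds.
\end{theorem}

Since $L\sim\ln\kappa$ as $\kappa\to\infty$, the tight ratios are $\Theta(\log\kappa)$ and $\Theta(\log^2\kappa)$.

\xhdr{Proof overview of Theorem~\ref{thm:reg}.}
Integrating $D(p)\le U^*/p$ bounds $\Pi$. Inequality~\eqref{eq:post} then bounds each quantile of $W$, and we integrate again. See Appendix~\ref{app:reg}.

\subsection{MHR Distributions}

For identical MHR agents the ratios are bounded by constants, and they tend to $1$ in large markets. Contributions may be negative in both results.

\begin{theorem}\label{thm:mhr}
If $F_i\equiv F$ is MHR, then $\PoDM\le\e$ and $\PoA\le\e^2$. For every fixed $n$, neither constant can be lowered.
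\end{theorem}

\begin{theorem}\label{thm:large}
If $F_i\equiv F$ is MHR and $H_n=1+\frac12+\dots+\frac1n$, then
\[
\PoDM\le\PoA\le\Big(1-\frac{\ln H_n}{H_n}\Big)^{-1}
\bigg(1-\Big(1-\frac{1-F(0)}{\e^{H_n-\ln H_n+1}}\Big)^n\bigg)^{-1}.
\]
For fixed $F$, the right side is $1+O(\log\log n/\log n)$.
\end{theorem}

\xhdr{Proof overview of Theorem~\ref{thm:mhr}.}
BFLMX point out that the virtual value of an MHR variable need not be MHR. In our notation, $D$ need not be log-concave. Its integral $\Pi$ is log-concave, however, and this suffices. The tangent to $\ln\Pi$ at a maximizer $p_0$ of $p\Pi(p)$ gives $\Pi(p)\le U^*\e^{1-p/p_0}$, and both bounds follow. See Appendix~\ref{app:mhr}.

\xhdr{Proof overview of Theorem~\ref{thm:large}.}
We take a margin slightly below $\Ufb$, using the same discount factor as BFLMX. Jensen's inequality bounds the probability of a hire. See Appendix~\ref{app:large}.

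\section{Conclusions and Future Work}

The intermediary's profit, as a function of the principal's margins, yields the optimal contract and the exact worst-case ratios in the base model of BFLMX. We have not treated their two extensions, to anonymous pricing and to an unknown market size. Under anonymous pricing, the intermediary's profit at margin zero can fall below $\Usb$. Our argument therefore does not close their gap $[\e,3.448]$ for that variant.

\begin{thebibliography}{99}

\bibitem[Abouammoh and El-Neweihi(1986)]{AE86}
A.~Abouammoh and E.~El-Neweihi. Closure of the NBUE and DMRL classes under formation of parallel systems. \emph{Statistics \& Probability Letters}, 4(5):223--225, 1986.

\bibitem[Aggarwal et~al.(2009)]{AGM09}
G.~Aggarwal, G.~Goel, and A.~Mehta. Efficiency of (revenue-)optimal mechanisms. In \emph{EC}, 2009.

\bibitem[Aggarwal et~al.(2022)]{ABGP22}
G.~Aggarwal, K.~Bhawalkar, G.~Guruganesh, and A.~Perlroth. Maximizing revenue in the presence of intermediaries. In \emph{ITCS}, 2022. arXiv:2111.10472.

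\bibitem[Bai et~al.(2025)]{BFLMX25}
T.~Bai, Y.~Feng, Y.~Liu, M.~Ma, and M.~Xiao. Contracting with a mechanism designer. arXiv:2507.12054, 2025.

\bibitem[Bulow and Roberts(1989)]{BR89}
J.~Bulow and J.~Roberts. The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97(5):1060--1090, 1989.

\bibitem[Dhangwatnotai et~al.(2015)]{DRY15}
P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior}, 91:318--333, 2015.

\bibitem[Feldman et~al.(2010)]{FMMP10}
J.~Feldman, V.~Mirrokni, S.~Muthukrishnan, and M.~Pai. Auctions with intermediaries. In \emph{EC}, 2010.

\bibitem[Feng and Jin(2024)]{FJ24}
Y.~Feng and Y.~Jin. Beyond regularity: Simple versus optimal mechanisms, revisited. arXiv:2411.03583, 2024.

\bibitem[Giannakopoulos et~al.(2021)]{GPZ21}
Y.~Giannakopoulos, D.~Po\c{c}as, and K.~Zhu. Optimal pricing for MHR and $\lambda$-regular distributions. \emph{ACM Transactions on Economics and Computation}, 9(1), 2021.

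\bibitem[Jin et~al.(2019)]{JLQ19}
Y.~Jin, W.~Li, and Q.~Qi. On the approximability of simple mechanisms for MHR distributions. In \emph{WINE}, 2019.

\bibitem[Leonardos et~al.(2017)]{LMK17}
S.~Leonardos, C.~Melolidakis, and C.~Koki. Monopoly pricing in vertical markets with demand uncertainty. arXiv:1709.09618, 2017.

\bibitem[Liu et~al.(2026)]{LRTWZ26}
J.~Liu, A.~Rubinstein, E.~N. Tas, S.~M. Weinberg, and Q.~Zhang. Single-item auctions with a monopolist intermediary. arXiv:2605.21934, 2026.

\bibitem[Myerson(1981)]{Mye81}
R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Spengler(1950)]{Spe50}
J.~J. Spengler. Vertical integration and antitrust policy. \emph{Journal of Political Economy}, 58(4):347--352, 1950.

\bibitem[Yan(2011)]{Yan11}
Q.~Yan. Mechanism design via correlation gap. In \emph{SODA}, 2011.

\end{thebibliography}

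\appendix

\section{Missing Proofs}

\subsection{Proofs of Proposition~\ref{prop} and Corollary~\ref{cor}}\label{app:prop}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix $i$ and the other agents' reports. Let $x_i(z)$ and $u_i(z)$ be the hiring probability and utility of agent $i$ when she truthfully reports the contribution $z\in I_i$. DSIC says that $u_i(z')\ge u_i(z)+(z'-z)x_i(z)$. Thus $u_i$ is convex with subgradient $x_i$, and IR gives $u_i(w_i)\ge\int_{z\in I_i,\,z\le w_i}x_i(z)\dd z$. By Fubini's theorem,
\[
\E\,u_i(w_i)\ \ge\ \int_{I_i}x_i(z)S_i(z)\dd z\ =\ \E\big[(w_i-\phi_i(w_i))\,x_i(w_i)\big].
\]
The intermediary keeps the surplus that goes to neither the principal nor the agents. Her expected profit is therefore
\[
\E\sum_i\big((w_i-p_i)x_i-u_i\big)\ \le\ \E\sum_i(\phi_i(w_i)-p_i)\,x_i\ \le\ \E\max_i(\phi_i(w_i)-p_i)^+ .
\]
The second inequality is tight exactly for the stated allocation, up to ties and null sets. Under that allocation, regularity makes each $x_i$ a nondecreasing $0$--$1$ function of $w_i$. Pay the hired agent $r_i-\tau_i$, where $\tau_i$ is the infimum of her winning reports in $I_i$. This mechanism is DSIC and IR, and $u_i=(w_i-\tau_i)^+$ makes the first inequality tight as well.
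\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Set all margins to $p$. Offer each agent $i$ in turn the wage $r_i-z$, until one accepts. This DSIC and IR mechanism earns $(z-p)\Pr[W\ge z]$, while the optimum is $\Pi(p)$. This proves~\eqref{eq:post}, and positivity follows by taking $p<z<b$.

With agent $i$ alone, the offer earns $(z-p)S_i(z)$. By~\eqref{eq:cut}, the offer with $z=z_i(p)$ is the optimal mechanism. A smaller $z\in I_i$ is not optimal, because with positive probability it hires when $\phi_i(w_i)<p$. This proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\xhdr{Part (i).}
Since $w_{\bt,i}=w_i-p_i$ is a translate of $w_i$, we have $\phi_{\bt,i}(w_{\bt,i})=\phi_i(w_i)-p_i$. By Proposition~\ref{prop}, the $i$th event in the program is the event that $i$ is hired. On that event the principal expects $p_i$. So the objective equals her payoff under every contract.

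\xhdr{Part (ii).}
All margins now equal one number $p\le r$, and the payoff is $pD(p)$. A negative $p$ earns at most $0$. Every $p\in[0,r]$ is the margin $(1-\alpha)r$ of exactly one linear contract. As $pD(p)$ is upper semicontinuous on $[0,r]$, some linear contract attains the optimal payoff $U^*$, which is positive by Corollary~\ref{cor}(b).

Corollary~\ref{cor}(a), with $z=p+\theta$, gives $z_{\alpha,i}=z_i(p)$; both sides are infinite if $p>b_i$. By~\eqref{eq:cut}, the $i$th event in the program is again the event that $i$ is hired. Finally, if $\phi_{\alpha,i}$ has a zero, then $\phi_i$ takes the value $p$, and it first does so at $z_i(p)$.

\xhdr{Part (iii).}
Let $J(z)=\phi(z)\Pr[W\ge z]$ be the objective. By~\eqref{eq:cut}, $D(p)=\Pr[W\ge z(p)]$. Since $\phi(z(p))\ge p$ and $z(\phi(y))\le y$, we obtain
\[
pD(p)\le J(z(p))\quad\text{if }0\le p\le b,
\qquad\qquad
J(y)\le\phi(y)\,D(\phi(y))\quad\text{if }\phi(y)\ge0 .
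\]
Outside these ranges, $pD(p)$ and $J(y)$ are at most $0$. Hence $\max J=U^*$, and the maps $p\mapsto z(p)$ and $y\mapsto\phi(y)$ send maximizers to maximizers.

At maximizers, both inequalities are equalities between positive numbers. The first then gives $\phi(z(p))=p$. The second gives $\Pr[W\ge y]=\Pr[W\ge z(\phi(y))]$, so $z(\phi(y))=y$ because the support is an interval. The two maps are therefore inverse bijections between the sets of maximizers. Substituting $p=(1-\alpha)r$ and $z(p)=(1-\alpha)r+\theta_\alpha$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:reg}}\label{app:reg}

Rescale money so that $U^*=1$. Then $b\ge1$, and we put $\ell=\ln b$.

\xhdr{Upper bounding PoDM.}
We have $D(p)\le\min\{1,1/p\}$ on $(0,b]$, and $D$ vanishes beyond $b$. Therefore
\[
\Pi(0)\le1+\ell,\qquad \Pi(p)\le\ln(b/p)\quad(0<p\le b).
\]
Taking $p=0$ and $z=b/\kappa$ in~\eqref{eq:post} gives $b/\kappa\le1+\ell$, that is, $\e^\ell/(1+\ell)\le\kappa$. The left side increases with $\ell\ge0$, so $\ell\le L$. Hence $\Usb\le1+L$.

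\xhdr{Upper bounding PoA.}
For $q\in(0,1]$, let $\omega(q)=\max\{z:\Pr[W\ge z]\ge q\}$. By~\eqref{eq:post}, $\omega(q)\le p+\Pi(p)/q$ for every $p$. We use this with $p=1/q$ when $q\ge1/b$, and get
\begin{equation}\label{eq:quant}
\omega(q)\le\bar\omega(q):=
\begin{cases}
b,&q\le1/b,\\
(1+\ln(bq))/q,&q\ge1/b.
\end{cases}
\end{equation}
Thus $\Ufb=\int_0^1\omega\le\int_0^1\bar\omega=1+\ell+\ell^2/2\le1+L+L^2/2$.

\xhdr{Lower bounding PoDM and PoA.}
We use a continuous version of the dyadic example of BFLMX. Take $n=1$, $r=b=\e^L$ and $w=\bar\omega(Q)$, with $Q$ uniform on $(0,1]$. Since $\bar\omega'(q)=-\ln(bq)/q^2<0$ for $q>1/b$, the support is $[1+L,b]=[b/\kappa,b]$, and the only atom is at $b$. The virtual value at quantile $q$ is $(q\bar\omega(q))'=\min\{b,1/q\}$. So the distribution is regular, and $D(p)=\min\{1,1/p\}$ on $(0,b]$. It follows that $U^*=1$, $\Usb=1+L$ and $\Ufb=1+L+L^2/2$.\qed

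\subsection{Proof of Theorem~\ref{thm:mhr}}\label{app:mhr}

Let $D_1$ and $\Pi_1$ denote $D$ and $\Pi$ for a single agent. Then $D=g(D_1)$, where $g(v)=1-(1-v)^n$.

\begin{lemma}\label{lem}
If $F_i\equiv F$ is MHR, then $\Pi$ is log-concave on $(-\infty,b)$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor}(a), $\ln\Pi_1(p)=\max_{z\in I,\,z>p}\{\ln(z-p)+\ln S(z)\}$. The expression in braces is jointly concave in $(p,z)$, so its maximum over $z$ is concave in $p$. The left derivative of $\ln\Pi_1$ is $-D_1/\Pi_1$, so $\Pi_1/D_1$ is nonincreasing. It remains to show the same for $\Pi/D$.

For $u,v\in(0,1]$, put $K(u,v)=g(u)/g(v)-u/v$. Then
\begin{equation}\label{eq:mrl}
\frac{\Pi(p)}{D(p)}=\frac{\Pi_1(p)}{D_1(p)}+\int_p^bK\big(D_1(s),D_1(p)\big)\dd s .
\end{equation}
The union bound and the AM--GM inequality give
\[
g(u)\le nu,\qquad
\frac{g(v)}v=\sum_{j=0}^{n-1}(1-v)^j\ge n(1-v)^{(n-1)/2}=\sqrt{n\,g'(v)} .
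\]
Hence $\partial K/\partial v=u/v^2-g(u)g'(v)/g(v)^2\ge0$. As $K(u,u)=0$, the integrand in~\eqref{eq:mrl} is nonnegative. Raising $p$ shrinks the range of integration and does not raise the integrand. So $\Pi/D$ is nonincreasing.
\end{proof}

\xhdr{Upper bounding PoDM and PoA.}
The continuous function $p\Pi(p)$ vanishes at $0$ and $b$ and is positive between them. Let $p_0\in(0,b)$ maximize it. Its one-sided derivatives at $p_0$ give
\[
p_0D(p_0)\le\Pi(p_0)\le p_0D(p_0+).
\]
Since $D$ is nonincreasing, $\Pi(p_0)=p_0D(p_0)\le U^*$. So $\ln\Pi$ has slope $-1/p_0$ at $p_0$, and by Lemma~\ref{lem} it lies below its tangent there. As $\Pi$ vanishes on $[b,\infty)$, we get
\[
\Pi(p)\le U^*\e^{1-p/p_0}\qquad\text{for all }p\in\R .
\]
At $p=0$ this reads $\Usb\le\e\,U^*$. Combining it with~\eqref{eq:post} at $p=z-p_0$ gives
\[
\Ufb=\int_0^\infty\Pr[W\ge z]\dd z
\le\int_0^\infty\frac{\Pi(z-p_0)}{p_0}\dd z
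\le\frac{U^*}{p_0}\int_0^\infty\e^{2-z/p_0}\dd z=\e^2U^* .
\]

\xhdr{Lower bounding PoDM and PoA.}
Let $0<r\le1$, let the costs have distribution function $c^k$ on $[0,1]$ with $k\ge1$, and put $\beta=1+1/k$. Then $S(z)=(r-z)^k$ on the support, so $F$ is MHR, and $\phi(w)=r-\beta c$. Hence $D_1(p)=((r-p)/\beta)^k$ on $[0,r]$. For one agent, the best margin is $r/(k+1)$, and
\[
\Ufb=\frac{r^{k+1}}{k+1},\qquad \Usb=\beta^{-k}\Ufb,\qquad U^*=\beta^{-2k}\Ufb .
\]
So $\PoDM=\beta^k$ and $\PoA=\beta^{2k}$.

For $n$ agents, each probability $v=S(z)$ or $v=D_1(p)$ in this computation is replaced by $g(v)$. All of them are at most $r^k$, so $g(v)=(1+o(1))nv$ uniformly as $r\to0$. The ratios therefore tend to $\beta^k$ and $\beta^{2k}$. Finally, $\beta^k\to\e$ as $k\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm:large}}\label{app:large}

Let $\delta=1-(\ln H_n)/H_n\in(0,1]$, and take the margin $p=\delta\Ufb\le b$.

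We first bound $S(p)$. On $[0,b]$, the function $\Lambda(z)=-\ln(S(z)/S(0))$ is convex and nondecreasing, with $\Lambda(0)=0$. Since $\Pr[S(w_i)\le u]\le u$, each $\Lambda(w_i^+)$ is stochastically dominated by a standard exponential variable. The maximum of $n$ independent standard exponentials has mean $H_n$. Convexity and Jensen's inequality now give
\[
\Lambda(p)\le\delta\Lambda(\Ufb)\le\delta\,\E\max_i\Lambda(w_i^+)\le\delta H_n .
\]

Next we bound $D_1(p)=S(z)$, where $z=z(p)\ge p$. For $s\in(p,z)$, either $s$ lies below the support or $\phi(s)<p$. In both cases $h(s)\le1/(s-p)$. As $h$ is nondecreasing, letting $s\uparrow z$ shows that $\int_p^zh\le1$. Therefore $D_1(p)\ge S(p)/\e\ge S(0)\e^{-\delta H_n-1}$, and
\[
U^*\ge p\,g(D_1(p))\ge\delta\,\Ufb\;g\big(S(0)\,\e^{-\delta H_n-1}\big).
\]
This is the stated bound, because $S(0)=1-F(0)$ and $\delta H_n=H_n-\ln H_n$. From $\ln n\le H_n\le1+\ln n$ and $g(v)\ge1-\e^{-nv}$, the last factor is at least $1-n^{-S(0)/\e^2}$. The asymptotic estimate follows.\qed

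\section{Reserves That Are Not Zeros of the Virtual Value}\label{app:zero}

This appendix concerns only the wording of Theorem~\ref{thm:main}(ii). Let $T(p)$ be the objective at margin $p$ with the coefficients $\phi_i(z_i(p))$ used by BFLMX, omitting agents with $z_i(p)=\infty$. Assumption~\ref{asp} allows such a coefficient to exceed $p$.

If every $\phi_i$ is continuous on $I_i$, this does no harm. A coefficient can then exceed $p$ only when $z_i(p)$ is the left endpoint of $I_i$. In that case the largest coefficient $p'$ satisfies $D(p')=1$, so $pD(p)\le T(p)\le p'D(p')\le U^*$. Otherwise $T(p)=pD(p)$. Thus $\max T=U^*$, and every optimal linear contract maximizes $T$.

If virtual values jump, the coefficient must be read as $(1-\alpha)r$. Take $r=4$, $I_1=[1,2]$ and $I_2=[1,4]$, with $S_i(z)=1/z$ on $I_i$. Each $\phi_i$ vanishes below its atom. So $D=5/8$ on $(0,2]$ and $D=1/4$ on $(2,4]$, which gives $U^*=5/4$. However, $T(1)=4\cdot\frac14+2\cdot\frac38=7/4$. Parts (i) and (iii) and the optimality of linear contracts are unaffected.

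\end{document}
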